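\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Uniform bounds on general domains]{Uniform bounds for polyharmonic Dirichlet problems on general domains in conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a-priori $L^\infty$ bounds for the weak solutions of $(-\Delta)^mu=h(x,u)$ with Dirichlet boundary conditions in an arbitrary bounded smooth domain of $\R^{2m}$. No bound on the energy is assumed, and the Green function may change sign. The nonlinearity is nonnegative and superlinear, and it may grow like $e^{t^\alpha}$ for any $\alpha<2$. Near the boundary we require in $x$ either a one-sided Lipschitz condition or H\"older continuity with exponent larger than $\alpha/2$. Two counterexamples show that the bound can fail for $\alpha=2$, and for $h=a(x)e^t$ with a positive $a\in C^{0,1/2}(\Ob)$. The second one answers a question of Brezis and Merle in the negative.
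\end{abstract}
\maketitle

\section{Introduction and main results}

Uniform estimates are the usual source of compactness for superlinear elliptic problems. For second-order equations with subcritical power growth they go back to Brezis and Turner \cite{BT}, Gidas and Spruck \cite{GS} and de Figueiredo, Lions and Nussbaum \cite{dFLN}. In the plane, the Trudinger-Moser inequality allows growth up to $e^{t^2}$. Brezis and Merle \cite{BM} obtained interior bounds for the Dirichlet problem for $-\Delta u=V_k(x)e^u$, and asked whether they extend to the boundary when $\int e^{u_k}$ is bounded and the potentials $V_k$ converge uniformly. This is the case under a control on the gradient of the potentials, see Chen and Li \cite{CL}. Bahoura \cite{Bah1,Bah2} treated $s$-H\"older potentials with $s>\frac12$, under bounds on the energy which allow at most three blow-up points.

This paper concerns the problem
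\begin{equation}\label{P}\tag{P}
\begin{cases}
(-\Delta)^mu=h(x,u)&\mbox{in }\Omega\subset\R^{2m},\\
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0&\mbox{on }\dO,
\end{cases}
\end{equation}
where $m\ge1$, $\Omega$ is a bounded domain of class $C^{2m,\gamma}$, $\gamma\in(0,1)$, and $\nu$ is the outer unit normal. Asymptotically power-like nonlinearities are covered by Reichel and Weth \cite{RW}. For exponential ones, blow-up with bounded energy was analysed in \cite{RoWe,MP}. Mancini and Romani \cite{MR} considered $h\sim a(x)f(t)$, where $f'/f$ has a finite limit at infinity. They proved an a-priori bound when $\Omega$ is a \emph{ball}. In a general domain they proved it for the solutions which satisfy a \emph{prescribed energy bound} $\int_\Omega h(x,u)\le\Lambda$. They left two questions open: whether the energy bound can be removed, and what happens to weak solutions when $h$ grows faster than exponentially.

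More recently, do \'O, Sani and Silva \cite{dOSS1} dispensed with the separation of variables for $m=2$, again in the ball and with at most exponential growth. In \cite{dOSS2} they proved a sharp linear Brezis-Merle inequality on general domains. The boundary estimates in \cite{MR,dOSS1} come from moving planes, which for $m\ge2$ rely on the explicit Green function of the ball. For $m=1$ and simply connected domains conformal maps are also available. They lead to the energy bounds in \cite{Bat} and, for nonlinearities of Trudinger-Moser type, in \cite{CLPZ}; see also \cite{HWZ}. Blow-up with bounded energy for the growth $e^{t^\alpha}$, $1<\alpha\le2$, was studied on surfaces in \cite{DMMT}.

Here we answer both questions of \cite{MR}, for every $m$ and every domain. We assume that $h:\Omega\times\R\to[0,+\infty)$ is a Carath\'eodory function such that
\begin{enumerate}[H1)]
\item $h$ is bounded on $\Omega\times[-T,T]$ for every $T>0$;
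\item there are $0<a\in C(\Omega)\cap L^\infty(\Omega)$ and $0<f\in C([0,+\infty))$ with
$$\lim_{t\to+\infty}\frac{f(t)}t=+\infty,\qquad \lim_{t\to+\infty}\frac{h(x,t)}{a(x)f(t)}=1\quad\mbox{uniformly in }\Omega.$$
\end{enumerate}
We put $f(t):=f(0)$ for $t<0$ and $H(x,t):=\int_0^th(x,\tau)d\tau$.

\begin{defn}
We call $f$ \emph{subexponential} if $\log f(t)=o(t)$ as $t\to+\infty$. We call $f$ \emph{regular of order $\alpha$} if it is $C^1$ for large $t$ and, as $t\to+\infty$, the function $\beta:=f'/f$ satisfies
\begin{equation}\label{regular}
t\beta(t)\to+\infty,\qquad\frac{f(t+\tau/\beta(t))}{f(t)}\to e^\tau,\qquad\limsup\frac{t\beta(t)}{\log f(t)}=\alpha,
\end{equation}
the second limit being locally uniform in $\tau\in\R$.
\end{defn}

If $f'/f\to0$, then $f$ is subexponential. If $f'/f$ has a finite positive limit, then $f$ is regular of order $1$. These are the two cases of \cite{MR}. The function $(1+t)^pe^{ct^\alpha}$, with $p\in\R$ and $c,\alpha>0$, is regular of order $\alpha$.

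\begin{defn}
A \emph{weak solution} of \eqref{P} is a function $u\in H^m_0(\Omega)$ such that $h(\cdot,u)\varphi\in L^1(\Omega)$ and $\langle u,\varphi\rangle=\int_\Omega h(x,u)\varphi$ for all $\varphi\in H_0^m(\Omega)$. Here $\langle\cdot,\cdot\rangle$ is the scalar product associated with $(-\Delta)^m$.
\end{defn}

Let $d(x):=\operatorname{dist}(x,\dO)$. In some strip $\omega:=\{x\in\Omega\,|\,d(x)<\bar r\}$ we impose one of the following conditions.
\begin{enumerate}
\item[H3)] There is a $C^2$ vector field $X$ on $\R^{2m}$, with $X\cdot\nu>0$ on $\dO$, such that for every $T>0$ there are $A\ge0$ and $0\le D\in L^1(\omega)$ with
$$X\cdot\nabla_xH(\cdot,t)\le A|H(\cdot,t)|+D\quad\mbox{in }\mathcal D'(\omega),\quad\mbox{for all }t\ge-T.$$
\item[H4)] There is $s\in(0,1]$ such that for every $T>0$ there is $A\ge0$ with
$$|h(x,t)-h(y,t)|\le A|x-y|^sf(t)\quad\mbox{for all }x,y\in\omega,\ t\ge-T.$$
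\end{enumerate}

\begin{thm}\label{thmLip}
Let $h$ satisfy (H1), (H2) and (H3), with $f$ either subexponential or regular of order $\alpha<2$. Assume also one of the following:
\begin{enumerate}[i)]
\item $f(t)\le Ce^{Ct}$ for some $C>0$ and all $t\geq0$;
\item $a\in C(\Ob)$ and $\min_{\Ob}a>0$.
\end{enumerate}
Then the set of weak solutions of \eqref{P} is bounded in $L^\infty(\Omega)$.
\end{thm}

\begin{thm}\label{thmHol}
Let $h$ satisfy (H1) and (H2), with $f$ regular of order $\alpha<2$, $a\in C(\Ob)$ and $\min_{\Ob}a>0$. If (H4) holds with $s>\alpha/2$, then the set of weak solutions of \eqref{P} is bounded in $L^\infty(\Omega)$.
\end{thm}

\begin{thm}\label{thmEx}
For every $m$ and every $\Omega$ as above, the following hold.
\begin{enumerate}[1)]
\item There is a positive $a\in C^{0,1/2}(\Ob)$ such that \eqref{P} with $h=a(x)e^t$ has weak solutions $u_k$ with $\int_\Omega e^{u_k}\le C$ and $\max u_k\to+\infty$.
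\item Let $f_0\in C(\R)$ satisfy $0\le f_0(t)\le e^{t^2}$, $f_0(t)=0$ for $t\le1$ and $f_0(t)=e^{t^2}$ for $t\ge2$. There is a positive $a\in C(\Ob)$, equal to $1$ near $\dO$, such that \eqref{P} with $h=a(x)f_0(t)$ has weak solutions $u_k$ with $\max u_k\to+\infty$.
\end{enumerate}
\end{thm}

Some comments on these statements are in order.
\begin{enumerate}
\item Condition (H3) contains both the monotonicity assumed in \cite[Theorem 1.1]{MR} for the unit ball (take $X(x)=x$) and the bound on $|\nabla_xH|$ in \cite[Theorem 1.2]{MR}. Negative values of $t$ appear only because solutions may change sign. For nonnegative solutions the hypotheses are needed just for $t\geq0$.
\item No monotonicity in $t$ is required. In case (i) the potential may vanish on $\dO$, with no need for the stronger superlinearity assumed in \cite{MR}.
\item For $f=e^{t^\alpha}$ with $1<\alpha<2$, unbounded \emph{distributional} solutions can exist \cite{BM,MR}. By Theorem \ref{thmLip} the \emph{weak} solutions are nevertheless uniformly bounded. By Theorem \ref{thmEx}, the order $\alpha=2$ cannot be admitted.
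\item For $h=a(x)e^t$ and $s\in(0,1]$, the a-priori bound holds for every positive $a\in C^{0,s}(\Ob)$ if and only if $s>\frac12$. To our knowledge both implications are new even for $m=1$. In particular, the question of Brezis and Merle has a negative answer already for a constant sequence of potentials.
\end{enumerate}

The main new ingredient is a linear inequality, Proposition \ref{linear}, which takes the place of moving planes. If both arguments of the Green function are close to a boundary point and we push them outwards simultaneously, the Green function decreases at a definite rate, and its logarithmic singularity cancels. For $g=(-\Delta)^mu\geq0$, the Poho\v zaev integral $-\int gX\cdot\nabla u$ therefore controls the mass of $g$ near the boundary. Once this integral is bounded, the mass of $B_{d(x)/2}(x)$ is $O(d(x)^{1/2})$, which is too small for blow-up.

Section \ref{SecEnergy} contains a weighted energy estimate. Interior bounds are proved in Section \ref{SecInt}, and the proofs of Theorems \ref{thmLip} and \ref{thmHol} are completed in Section \ref{SecBd}. Section \ref{SecExt} gives some extensions, Section \ref{SecEx} proves Theorem \ref{thmEx} and Section \ref{SecOP} lists what remains open. The monotonicity property of the Green function is proved in Appendix A.

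\medskip
\underline{\textbf{Notation:}} The positive constants $c,C$ may change at each occurrence and never depend on the solution. We write $p\preceq q$ for $p\le Cq$, and $p\simeq q$ for $p\preceq q\preceq p$. The fundamental solution of $(-\Delta)^m$ in $\R^{2m}$ is $-c_m\log|x|$, with $c_m>0$. For a kernel $Q$ we set $Qg(x):=\int_\Omega Q(x,y)g(y)dy$, and similarly for measures.

\section{Green function estimates and a weighted energy estimate}\label{SecEnergy}

Let $G$ be the Dirichlet Green function of $(-\Delta)^m$ in $\Omega$, and let $R(x,y):=G(x,y)+c_m\log|x-y|$. Both are symmetric. Put $\rho(x,y):=|x-y|+d(x)+d(y)$ and
$$L(x,y):=\log\Big(1+\frac{d(x)^md(y)^m}{|x-y|^{2m}}\Big),\qquad N(x,y):=\frac{d(x)^md(y)^m}{\rho(x,y)^{2m}}.$$
The next estimate is classical for $m=1$. It is due to Grunau, Robert and Sweers \cite{GRS} for $m=2$ and to Pulst \cite{Pu} in general; see also \cite[Section 2]{SS1}.

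\begin{lem}\label{GreenLem}
There are positive constants $c_0,c,C$ such that, for $x\ne y$ in $\Omega$,
\begin{equation}\label{Green}
cL(x,y)\le G(x,y)+c_0d(x)^md(y)^m\le CL(x,y).
\end{equation}
\end{lem}

The following facts are immediate from the definitions, and we use them without further mention:
\begin{itemize}
\item $d(x)^md(y)^m\preceq N\preceq L$, so that $|G|\preceq L$;
\item $N(x,y)\le\min\{1,d(y)^m/d(x)^m\}$;
\item if $|x-y|\ge d(x)/5$, then $L(x,y)\preceq N(x,y)$;
\item if $|x-y|\le d(x)/2$, then $N(x,y)\simeq1$, $N(x,\cdot)\simeq N(y,\cdot)$ and $L(x,y)\preceq\log\frac{d(x)}{|x-y|}$.
\end{itemize}
For $g\ge0$ and $u=Gg$ we write
$$\bar u:=Ng,\qquad J(g):=\int_\Omega g\,d^m.$$
Thus $\bar u$ is a version of $u$ in which the singularity of the kernel has been cut off. For $0<\tau\le\frac12$ the facts above give
\begin{equation}\label{split}
u(x)\le C\bar u(x)\log\frac1\tau+C\int_{B_{\tau d(x)}(x)}\log\frac{d(x)}{|x-y|}\,g(y)dy.
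\end{equation}

\begin{lem}\label{gradLem}
If $|x-y|\le d(x)/2$, then
\begin{equation}\label{regpart}
|R(x,y)-c_m\log d(x)|\le C,\qquad|\nabla_xR(x,y)|\le C/d(x).
\end{equation}
Moreover, for all $x\ne y$,
\begin{equation}\label{gradG}
|\nabla_xG(x,y)|\preceq\frac{N(x,y)}{\min\{|x-y|,d(x)\}}\preceq\frac1{|x-y|}.
\end{equation}
\end{lem}
\begin{proof}
Let $|x-y|\le d(x)/2$. On $B_{3d(x)/4}(x)$ the function $w(z):=R(z,y)-c_m\log d(x)$ is polyharmonic and $|w(z)|\preceq1+|\log(|z-y|/d(x))|$. Hence the mean of $|w|$ is bounded. Interior estimates give \eqref{regpart}, and \eqref{gradG} follows in this case. If $|x-y|>d(x)/2$, then $G(\cdot,y)$ is polyharmonic in $B_{d(x)/4}(x)$ and bounded there by $CN(x,y)$, and we use interior estimates again.
\end{proof}

Local energy bounds are usually obtained by testing with the first eigenfunction, which here may change sign. (For $m=2$, a weighted eigenvalue problem with a positive eigenfunction is constructed in \cite{SS2}.) We use instead that $G$ is positive definite.

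\begin{lem}\label{testLem}
There are a compact set $\mathcal K\subset\Omega$ and $C>0$ such that $J(g)\le C\int_{\mathcal K}(Gg)^+$ for all $0\le g\in L^\infty(\Omega)$.
\end{lem}
\begin{proof}
Otherwise there are $g_k\ge0$ with $J(g_k)=1$ and $(Gg_k)^+\to0$ in $L^1_{loc}(\Omega)$. We may assume that $d^mg_k\,dx$ converges weakly to a probability measure $\mu$ on $\Ob$. For $0\le\psi\in C_c^\infty(\Omega)$ we have, using \eqref{Green},
\begin{equation}\label{limsup}
\limsup_k\int_\Omega\psi\,Gg_k\le0,\qquad\limsup_k\int_\Omega\psi\,Lg_k\le C\int_\Omega\psi\,d^m.
\end{equation}
Since $N\preceq L$ and $\rho$ is continuous and positive on $\Omega\times\Ob$, we deduce that $\int\rho(x,y)^{-2m}d\mu(y)\le C$ for all $x\in\Omega$. Choosing $x=\xi-r\nu(\xi)$ gives $\mu(\dO\cap B_r(\xi))\le Cr^{2m}$ for $\xi\in\dO$ and small $r$. As $\dO$ is covered by $O(r^{1-2m})$ such balls, $\mu(\dO)=0$.

Let $\sigma:=d^{-m}\mu$, a nonzero Radon measure in $\Omega$, and let $W:=G\sigma$. The functions $d^{-m}G\psi$ and $d^{-m}L\psi$ are bounded and continuous in $\Omega$. Hence we can pass to the limit in \eqref{limsup} and obtain
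$$W\le0,\qquad L\sigma\le Cd^m\qquad\mbox{a.e. in }\Omega.$$
Let $0\le\sigma_\eps\in C_c^\infty(\Omega)$ be the mollification at scale $\eps$ of $\one_{\{d>4\eps\}}\sigma$. If $d(y)>4\eps$, the mean of $L(x,\cdot)$ over $B_\eps(y)$ is at most $CL(x,y)$. Indeed, this bound holds pointwise if $|x-y|\ge2\eps$, and otherwise the mean is $\preceq\log(d(y)/\eps)\preceq L(x,y)$. Therefore $|G\sigma_\eps|\preceq L\sigma\preceq d^m$ a.e., and
$$\langle G\sigma_\eps,G\sigma_\eps\rangle=\int_\Omega\sigma_\eps\,G\sigma_\eps\preceq\int_\Omega d^m\sigma_\eps\le C.$$
By dominated convergence $\int\psi\,G\sigma_\eps=\int\sigma_\eps\,G\psi\to\int\psi W$. So $W\in H_0^m(\Omega)$ and $G\sigma_\eps\rightharpoonup W$ in this space. It follows that
$$\langle W,W\rangle=\lim_{\eps\to0}\langle W,G\sigma_\eps\rangle=\lim_{\eps\to0}\int_\Omega W\sigma_\eps\le0.$$
Thus $\sigma=(-\Delta)^mW=0$, a contradiction.
\end{proof}

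From now until the end of Section \ref{SecBd}, $h$ satisfies (H1)-(H2) and $f$ is subexponential or regular of order $\alpha<2$. For a solution $u$ we write $g:=h(\cdot,u)$.

\begin{prop}\label{energy}
Every weak solution satisfies $g\in L^\infty(\Omega)$ and $u=Gg\in C^1(\Ob)$. Moreover,
\begin{equation}\label{basic}
J(g)\le C,\qquad u\ge-C,\qquad\bar u\le C(1+u^+),\qquad g\le Cf(u).
\end{equation}
\end{prop}
\begin{proof}
The $m$-th power of the torsion function of $\Omega$ belongs to $H_0^m(\Omega)$ and is comparable with $d^m$, so $J(g)<\infty$. Testing with $G\psi$, $\psi\in C_c^\infty(\Omega)$, gives $u=Gg$. Hence $u\ge-c_0J(g)d^m$ by \eqref{Green}. Next, $f(t)\le Ce^{t^{\alpha'}}$ for $t\geq 0$ and some $\alpha'<2$; in the regular case this follows by integrating the last condition in \eqref{regular}. By the Adams inequality \cite{Ad}, $g\in L^p(\Omega)$ for all $p<\infty$. So $u\in W^{2m,p}(\Omega)\subset C^1(\Ob)$ for large $p$, and $g$ is bounded.

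By (H2), for every $\eps>0$ we have $t^+\le\eps h(x,t)d(x)^m+C_\eps$ on $\mathcal K\times\R$. Lemma \ref{testLem} then gives $J(g)\le C$. The remaining bounds follow from \eqref{Green} and (H1)-(H2).
\end{proof}

\section{Uniform bounds inside the domain}\label{SecInt}

In this section we prove the following result, which needs neither (H3) nor (H4).

\begin{prop}\label{interior}
The weak solutions of \eqref{P} are uniformly bounded on every compact subset of $\Omega$.
\end{prop}

\subsection{The subexponential case}
We use the small-mass argument of Brezis and Merle \cite{BM}, in a form which is uniform up to the boundary.

\begin{lem}\label{BMlem}
There is $\eps_0=\eps_0(\Omega)>0$ with the following property. Let $0\le g\in L^\infty(\Omega)$, $u=Gg$, and suppose that $g\le Ae^{qu}$ with $A,q>0$. If $q\bar u(x_0)\le\eps_0$, then $u(x_0)\le C(\bar u(x_0)+A)$.
\end{lem}
\begin{proof}
Let $d_0:=d(x_0)$, $B:=B_{d_0/4}(x_0)$ and $B':=B_{d_0/2}(x_0)$. Then $\int_{B'}g\preceq\bar u(x_0)$. Let $\pi$ be a probability measure on $B'$ such that $g\,dy=(\int_{B'}g)\,d\pi$ there. If $\eps_0$ is small, \eqref{split} with $\tau=\frac15$ yields
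$$2qu(x)\le1+\int_{B'}\log\frac{2d_0}{|x-y|}d\pi(y)\qquad\mbox{for }x\in B.$$
By Jensen's inequality $\int_Be^{2qu}\preceq d_0^{2m}$, so $\int_Bg^2\preceq A^2d_0^{2m}$. We conclude by \eqref{split} at $x_0$ and the Cauchy-Schwarz inequality.
\end{proof}

If $f$ is subexponential, then for every $q>0$ all solutions satisfy $g\le A_qe^{qu}$. Since $\bar u\le J(g)d^{-m}\le Cd^{-m}$, Proposition \ref{interior} follows in this case by choosing $q$ small, depending on the compact set.

\subsection{The regular case}
Here we prove more, namely a bound by a power of the distance to the boundary. As in the $\sup+\inf$ inequalities for the Liouville equation \cite{BLS}, the point is that a bubble carries twice the Brezis-Merle threshold mass.

\begin{lem}\label{decay}
Let $f$ be regular of order $\alpha<2$ and let $\kappa>\frac2{2-\alpha}$. Let $\Omega'\subset\Omega$ be an open set on which $a$ is uniformly continuous and $\inf a>0$, and put $d':=\operatorname{dist}(\cdot,\partial\Omega')$. Then all weak solutions satisfy $f(u)\le C(d')^{-2m\kappa}$ in $\Omega'$.
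\end{lem}
\begin{proof}
Suppose that, for some solutions $u_k$, the maximum of $(d')^{2m\kappa}f(u_k)$ over $\overline{\Omega'}$ tends to infinity. Let it be attained at $x_k$, and set
$$r_k:=d'(x_k),\quad M_k:=u_k(x_k),\quad\beta_k:=\beta(M_k),\quad\ell_k:=\log f(M_k),\quad\mu_k:=(\beta_kf(M_k))^{-\frac1{2m}}.$$
Then $M_k\to+\infty$, $r_k\le d(x_k)$ and $2m\kappa\log r_k\ge-\ell_k$ for large $k$. By \eqref{regular} we have $\log M_k=o(\ell_k)$ and $1\le M_k\beta_k\le2\ell_k$, so $\log\beta_k=o(\ell_k)$. Consequently
\begin{equation}\label{scales}
\log\frac{r_k}{\mu_k}\ge\Big(1-\frac1\kappa-o(1)\Big)\frac{\ell_k}{2m}.
\end{equation}
As $\kappa>1$, the number $T_k:=(r_k/\mu_k)^{1/2}$ satisfies $\log T_k\ge c\ell_k$. On $B_{T_k}(0)$ define
$$v_k(y):=\beta_k\big(u_k(x_k+\mu_ky)-M_k\big),\qquad q_k(y):=\frac{g_k(x_k+\mu_ky)}{f(M_k)},$$
so that $q_k\,dy=\beta_kg_k\,dx$. Since $T_k\mu_k=o(r_k)$, the choice of $x_k$ and \eqref{basic} give $q_k\le C$.

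We first bound the mass of $q_k$. Write $M_k=Gg_k(x_k)$ and let $0<T\le T_k$. We use \eqref{regpart} in $B_{T\mu_k}(x_k)$, and $G(x,y)\ge-c_0d(x)^md(y)^m$ outside this ball. This gives
\begin{equation}\label{mass}
\Big(c_m\log\frac{r_k}{T\mu_k}-C\Big)\int_{B_T(0)}q_k\le\beta_k(M_k+C)\le(\alpha+o(1))\ell_k.
\end{equation}
Taking $T=T_k$ we find $\int_{B_{T_k}(0)}q_k\le C$.

Next we differentiate $u_k=Gg_k$ at $x_k+\mu_ky$, with $y$ in a fixed compact set. By \eqref{gradG} and \eqref{basic}, the complement of $B_{T_k\mu_k}(x_k)$ contributes to $\nabla v_k(y)$ at most $C\beta_k\bar u_k(x_k)/T_k\le C\ell_k/T_k=o(1)$. Inside that ball, the regular part contributes $O(\mu_k/r_k)$. Hence
$$\nabla v_k(y)=-c_m\int_{B_{T_k}(0)}\frac{y-z}{|y-z|^2}q_k(z)dz+o(1).$$
The right-hand side is bounded and $v_k(0)=0$, so a subsequence of $v_k$ converges locally uniformly to some $v$. We may also assume $a(x_k)\to a_\infty>0$. By (H2) and \eqref{regular}, $q_k\to q:=a_\infty e^v$ locally uniformly, and $q\in L^1\cap L^\infty(\R^{2m})$. The region $|z|>T$ contributes $O(1/T)$ to the last integral, so
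$$\nabla v(y)=-c_m\int_{\R^{2m}}\frac{y-z}{|y-z|^2}q(z)dz.$$

The mass $\theta:=\int q>0$ is now determined by a Poho\v zaev identity in integral form (compare \cite{Xu}). Let $Y(y):=\chi(y/T)y$, where $\chi\in C^\infty_c(\R^{2m})$ equals $1$ near the origin. Since $\nabla q=q\nabla v$,
$$\int q\dv Y=\frac{c_m}2\iint\frac{(Y(y)-Y(z))\cdot(y-z)}{|y-z|^2}q(y)q(z)\,dy\,dz.$$
The Lipschitz constant of $Y$ does not depend on $T$. Letting $T\to\infty$ gives $2m\theta=c_m\theta^2/2$, that is, $c_m\theta=4m$.

Finally, divide \eqref{mass} by $\ell_k$, use \eqref{scales}, and let first $k\to\infty$ and then $T\to\infty$. We obtain $2(1-1/\kappa)\le\alpha$, which contradicts the choice of $\kappa$.
\end{proof}

Taking $\Omega'\subset\subset\Omega$ completes the proof of Proposition \ref{interior}. The choice $\Omega'=\Omega$ gives the following estimates.

\begin{lem}\label{logLem}
Let $f$ be regular of order $\alpha<2$, $\kappa>\frac2{2-\alpha}$, $a\in C(\Ob)$ and $\min a>0$. In a fixed neighbourhood of $\dO$ all weak solutions satisfy, for every $\eps>0$,
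\begin{equation}\label{logbound}
u\le C\bar u\log\frac1d+C,\qquad|\nabla u|\le C(1+|u|)d^{-\kappa},\qquad|u|\le C_\eps d^{-\eps}.
\end{equation}
\end{lem}
\begin{proof}
We have $g\preceq f(u)\preceq d^{-2m\kappa}$. Let $d(x)$ be so small that $d(x)^\kappa\le d(x)/2\le\frac14$. The first estimate is \eqref{split} with $\tau=d(x)^\kappa$. For the second, split $\nabla u(x)=\int\nabla_xG(x,y)g(y)dy$ at $|x-y|=d(x)^\kappa$ and use \eqref{gradG} and \eqref{basic}. The third holds because $t\beta(t)\to\infty$, so that $f$ grows faster than any power.
\end{proof}

\section{Uniform estimates near the boundary}\label{SecBd}

\subsection{A linear inequality}
Let $X$ be a Lipschitz vector field on $\Ob$ with $X\cdot\nu>0$ on $\dO$, and define
\begin{align*}
K(x,y)&:=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y),\\
P(x,y)&:=N(x,y)\Big(\frac1{d(x)}+\frac1{d(y)}\Big).
\end{align*}
The cancellation of the singularity in symmetrized kernels such as $K$ is well known from the planar Euler equations \cite{De}. What matters here is that $K$ also has a sign.

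\begin{lem}\label{kernel}
We have $|K|\le CP$. Moreover, there are $c,\rho_0>0$ such that $-K(x,y)\ge cP(x,y)$ whenever $x\neq y$ and $\rho(x,y)\le\rho_0$.
\end{lem}

The proof is given in Appendix A.

\begin{prop}\label{linear}
Let $0\le g\in L^\infty(\Omega)$, $u=Gg$ and $\E:=\int_\Omega g\,\bar u/d$. Then, with constants depending only on $\Omega$ and $X$,
\begin{gather}
c\,\E\le-\int_\Omega g\,X\cdot\nabla u+CJ(g)^2,\label{lin1}\\
\bar u(x)\le C\E^{1/2}d(x)^{1/2}\qquad\mbox{for all }x\in\Omega.\label{lin2}
\end{gather}
\end{prop}
\begin{proof}
Note that $\E=\frac12\iint P(x,y)g(x)g(y)$, which is finite since $P\le2/\rho$. For $y\in\Omega$ let $\Sigma_y:=\dO\cap B_{2d(y)}(y)$. Its surface measure satisfies $|\Sigma_y|\simeq d(y)^{2m-1}$. We sweep $g$ onto the boundary by setting
$$S(\xi):=\int_{\{y\,|\,\xi\in\Sigma_y\}}\frac{g(y)}{d(y)^m}dy,\qquad\xi\in\dO.$$
If $\Sigma_x$ meets $\Sigma_y$ and $d(x)\le d(y)$, then $\rho(x,y)\le6d(y)$, and therefore
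$$\frac{|\Sigma_x\cap\Sigma_y|}{d(x)^md(y)^m}\preceq\frac{d(x)^{m-1}}{d(y)^m}\preceq P(x,y).$$
Hence $\int_\dO S^2\preceq\E$. In particular
\begin{equation}\label{I}
I:=\int_\Omega g\,d^{m-1}\simeq\int_\dO S\preceq\E^{1/2}.
\end{equation}
For $\xi\in\Sigma_y$ we have $|x-\xi|\le2\rho(x,y)$. Since also $d(y)\le\rho(x,y)$,
$$\bar u(x)\preceq d(x)^m\int_\Omega\frac{|\Sigma_y|}{\rho(x,y)^{2m-1}}\frac{g(y)}{d(y)^m}dy\preceq d(x)^m\int_\dO\frac{S(\xi)}{|x-\xi|^{2m-1}}d\xi.$$
As $\int_\dO|x-\xi|^{2-4m}d\xi\preceq d(x)^{1-2m}$, the Cauchy-Schwarz inequality gives \eqref{lin2}.

By Lemma \ref{kernel}, for all $x\ne y$ we have
$$-K(x,y)\ge cP(x,y)-C\big(d(x)d(y)\big)^{m-1}\big(d(x)+d(y)\big).$$
The symmetry of $G$ and Fubini's theorem, which applies by \eqref{gradG}, now yield
$$-\int_\Omega g\,X\cdot\nabla u=-\frac12\iint K(x,y)g(x)g(y)\,dx\,dy\ge c\,\E-CIJ(g).$$
We obtain \eqref{lin1} from \eqref{I} and Young's inequality.
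\end{proof}

In the next two proofs $r_1>0$ is small and fixed. In particular $3r_1<\bar r$, and $d$ is $C^2$ in $\{d\le3r_1\}$. We denote by $\chi$ a smooth function with $0\le\chi\le1$, $\chi=1$ on $[0,r_1]$ and $\chi=0$ on $[2r_1,\infty)$.

\subsection{The one-sided Lipschitz condition}
\begin{proof}[Proof of Theorem \ref{thmLip}]
Fix $T$ such that all solutions satisfy $u\ge-T$, and take $X,A,D$ from (H3). We claim that $w:=H(\cdot,u)$ satisfies
\begin{equation}\label{chain}
X\cdot\nabla w\le g\,X\cdot\nabla u+A|w|+D\qquad\mbox{in }\mathcal D'(\omega).
\end{equation}
If $H$ is $C^1$, this is the chain rule. In general, let $\Phi_\tau$ be the flow of $X$ and fix a compact subset of $\omega$. For small $\tau>0$ and a.e. $x$ in this set, (H3) gives
$$H(\Phi_\tau x,t)-H(x,t)\le\int_0^\tau\big(A|H(\Phi_{\tau'}x,t)|+D(\Phi_{\tau'}x)\big)d\tau',$$
first for rational $t\ge-T$ and then for all $t\ge-T$ by continuity. Choose $t=u(\Phi_\tau x)$, add $H(x,u(\Phi_\tau x))-H(x,u(x))$ to both sides and divide by $\tau$. As $\tau\to0$, the left-hand side tends to $X\cdot\nabla w$ in the sense of distributions, and the right-hand side tends in $L^1_{loc}$ to that of \eqref{chain}. This proves the claim.

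For small $r_1$ we have $X\cdot\nabla d\le-c$ in $\{d\le r_1\}$. Let $\zeta:=\chi(d)e^{\lambda d}$, with $\lambda$ fixed so large that
$$\dv(\zeta X)=\zeta(\dv X+\lambda X\cdot\nabla d)\le-A\zeta\qquad\mbox{in }\{d<r_1\}.$$
For each solution $w=O(d)$, so we may test \eqref{chain} with $\zeta$ and no boundary term appears:
$$-\int_\Omega g\,\zeta X\cdot\nabla u\le\int_\omega\big(w\dv(\zeta X)+A\zeta|w|\big)+\int_\omega\zeta D.$$
The first integrand on the right is nonpositive in $\{d<r_1,\ u\ge0\}$. Elsewhere it is uniformly bounded, by \eqref{basic}, Proposition \ref{interior} and (H1). Proposition \ref{linear}, applied to the field $\zeta X$, gives $\E\le C$ and hence
\begin{equation}\label{small}
\bar u\le Cd^{1/2}\qquad\mbox{in }\Omega.
\end{equation}

In case (i) we have $g\le A'e^{qu}$ with fixed $A'$ and $q$. By \eqref{small}, Lemma \ref{BMlem} applies at every point of a fixed neighbourhood of $\dO$ and bounds $u$ there. If (i) fails, then $f$ is regular and (ii) holds, and the same conclusion follows from \eqref{small} and the first estimate in \eqref{logbound}. Together with Proposition \ref{interior}, this proves the theorem.
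\end{proof}

\subsection{The H\"older condition}
\begin{proof}[Proof of Theorem \ref{thmHol}]
Since $s>\alpha/2$, we can fix $\kappa>\frac2{2-\alpha}$ and $\sigma>0$ with $\kappa(1-s)\le1-3\sigma$. Let $\eps(x):=d(x)^\kappa$. Take $r_1$ so small that \eqref{logbound} and $\eps\le d/2$ hold in $\omega_1:=\{d<2r_1\}$, and put $X:=-\chi(d)\nabla d$.

We regularize $h$ at the scale $\eps(x)$. With a standard mollifier $\eta$ supported in $B_1(0)$, let
$$\tilde h(x,t):=\int h(x+\eps(x)z,t)\eta(z)dz,\qquad\tilde H(x,t):=\int_0^t\tilde h(x,\tau)d\tau.$$
Then $\tilde H\in C^1(\omega_1\times\R)$. The $x$-gradient of the kernel $\eps(x)^{-2m}\eta((y-x)/\eps(x))$ has zero integral in $y$, and its $L^1$ norm is $O(1/\eps(x))$. As $f$ is eventually increasing, (H4) gives, for $t\geq-C$,
$$|\tilde h-h|\preceq\eps^sf(t),\qquad|\tilde H|+|\nabla_x\tilde H|\preceq\eps^{s-1}|t|f(t).$$
Moreover $f(u)\preceq1+g$, because $\min a>0$. For each solution $\tilde H(\cdot,u)=O(d)$, so $\int_{\omega_1}\dv(\tilde H(\cdot,u)X)=0$. Using \eqref{logbound} we obtain
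\begin{align*}
-\int_\Omega g\,X\cdot\nabla u&=\int_{\omega_1}\Big((\tilde h-h)(x,u)\,X\cdot\nabla u+\tilde H(x,u)\dv X+X\cdot\nabla_x\tilde H(x,u)\Big)\\
&\preceq\int_{\omega_1}\eps^{s-1}(1+|u|)(1+g)\preceq\int_{\omega_1}d^{2\sigma-1}(1+g).
\end{align*}
Let $0<r<r_1$. At the points of $\omega_1$ where $d\ge r$ or $\bar u\le d^\sigma$ we have $g\le C_r$, by Proposition \ref{interior} and \eqref{logbound}. At the other points $d^{2\sigma-1}g\le r^\sigma g\,\bar u/d$. Since $d^{2\sigma-1}$ is integrable, \eqref{lin1} becomes
$$c\,\E\le Cr^\sigma\E+C_r.$$
For small $r$ this gives $\E\le C$, and hence \eqref{small}. We conclude by \eqref{logbound} and Proposition \ref{interior}.
\end{proof}

\section{Some extensions}\label{SecExt}

\subsection{Families of potentials}
Let $h=V(x)f(t)$, with $f$ regular of order $\alpha<2$, and let $\alpha/2<s\le1$. The bound in Theorem \ref{thmHol} is uniform over all $V\ge a_0>0$ in a bounded subset of $C^{0,s}(\Ob)$. Indeed, if $V=V_k$ varies in the proof of Lemma \ref{decay}, then by equicontinuity a subsequence of $V_k(x_k+\mu_k\,\cdot)$ still converges locally uniformly to a positive constant. The other steps use only $a_0$ and the H\"older norm.

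\subsection{Exponential growth without separation of variables}
Theorem \ref{thmLip} also holds under (H1), (H3) and the condition $ce^t\le h(x,t)\le Ce^t$ for large $t$, which is the critical growth considered in the ball in \cite{dOSS1}. Only Proposition \ref{interior} needs a different proof, and the argument of \cite{BM} applies.

Given solutions $u_k$, by \eqref{basic} we may assume that $g_k$ converges locally to a measure $\mu$. Let $B$ be a small ball centred at $x_0\in\Omega$. Near $x_0$ we have $u_k=-c_m\int_B\log|\cdot-y|\,g_k(y)dy+O(1)$. If $c_m\mu(\{x_0\})\ge2m$, then along a subsequence $\liminf e^{u_k}\ge c|x-x_0|^{-2m}$ a.e. near $x_0$. By Fatou's lemma this contradicts $J(g_k)\le C$. Hence $c_m\mu(\overline B)<2m$ for small $B$. Jensen's inequality then bounds $e^{u_k}$ in $L^p$ near $x_0$ for some $p>1$, and so $u_k$ is bounded near $x_0$.

\subsection{Solutions with bounded energy}
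If $\int_\Omega g\le\Lambda$, then $\bar u\le\Lambda$. For subexponential $f$, Lemma \ref{BMlem} therefore bounds these solutions without (H3) or (H4). This recovers the subcritical part of \cite[Theorem 1.2]{MR}. By Theorem \ref{thmEx}, the analogous statement is false for $f=e^t$.

\section{Two counterexamples}\label{SecEx}

Both constructions start from the standard bubble
$$U(x)=U_{p,\delta}(x):=\log\frac{4^m(2m)!\,\delta^{2m}}{(\delta^2+|x-p|^2)^{2m}}.$$
It solves $(-\Delta)^mU=e^U$ in $\R^{2m}$ and satisfies
\begin{equation}\label{bubble}
c_m\int_{\R^{2m}}e^U=4m,\qquad U(x)-U(p)=c_m\int_{\R^{2m}}\log\frac{|y-p|}{|x-y|}e^{U(y)}dy.
\end{equation}
(The two sides of the last identity differ by a polyharmonic function of logarithmic growth which vanishes at $p$.) In the core of each bubble we define the potential so that the equation holds. Outside the cores we solve the equation by a fixed point argument.

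We shall use the following consequence of \eqref{Green} and \eqref{gradG}. If $0<\eps\le\frac12$, $\|\psi\|_{L^1}\le A$ and $\|\psi\|_{L^\infty}\le A\eps^{-2m}$, then
\begin{equation}\label{pot}
|G\psi|\le CA\log(1/\eps),\qquad|\nabla G\psi|\le CA/\eps.
\end{equation}

\subsection{Blow-up at the boundary}
Bubbles approaching the boundary appear already in an example of \cite{BM}, with a sequence of potentials which is merely bounded.

\begin{proof}[Proof of Theorem \ref{thmEx}, part 1]
Let $\lambda>0$ be small and $k_0$ large. The constants below depend neither on $\lambda$ nor on $k\ge k_0$. Choose $p_k$ with $d_k:=d(p_k)=4^{-k}$. The balls $D_k:=B_{d_k/8}(p_k)$ are disjoint.

For $0<\delta\le d_k$ let $U:=U_{p_k,\delta}$ and $W:=G(e^U\one_{D_k})$. From \eqref{regpart}, \eqref{bubble} and $e^{U(y)}\preceq\delta^{2m}|y-p_k|^{-4m}$ we get
$$W(p_k)=4m\log\frac{d_k}\delta+O(1),\qquad|\nabla(U-W)|\le\frac C{d_k}\quad\mbox{in }D_k.$$
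Also $|W|\le C$ in $\Omega\setminus D_k$, since $|G|\preceq L$. Now $U(p_k)-W(p_k)=2m\log(\delta/d_k^2)+O(1)$. By continuity, this quantity equals $\log\lambda$ for some $\delta=\delta_k\simeq\lambda^{1/(2m)}d_k^2$, and $\delta_k\le d_k^2$ for small $\lambda$. Denoting the corresponding functions by $U_k$ and $W_k$, we can write
$$e^{U_k}=\lambda e^{W_k+z_k},\qquad z_k(p_k)=0,\qquad|\nabla z_k|\le C/d_k\quad\mbox{in }D_k.$$
Let $0\leq\chi_k\leq1$ be a cut-off function, equal to $1$ on $B_{d_k^2}(p_k)$ and supported in $B_{2d_k^2}(p_k)$, with $|\nabla\chi_k|\le Cd_k^{-2}$.

Let $\mathcal C_k$ be the compact convex set of the pairs $(\varphi,b)\in C(\Ob)\times\R$ such that
$$\varphi(p_k)=0,\qquad|\varphi|\le1,\qquad\operatorname{Lip}\varphi\le1/d_k,\qquad|b|\le d_k.$$
With an element $(\varphi_k,b_k)_k$ of $\mathcal C:=\prod_{k\ge k_0}\mathcal C_k$ we associate
$$u_k:=W_k+\varphi_k,\qquad a:=\lambda+\lambda\sum_{k\ge k_0}\chi_k\big((1+b_k)e^{z_k-\varphi_k}-1\big).$$
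The $k$-th summand is $O(d_k)$ and has Lipschitz constant $O(1/d_k)$, so its $C^{0,1/2}$ seminorm is $O(1)$. The supports are disjoint. Hence $a\in C^{0,1/2}(\Ob)$, and $\lambda/2\le a\le2\lambda$ for large $k_0$. By construction
\begin{equation}\label{decomp}
ae^{u_k}=e^{U_k}\one_{D_k}+b_k\chi_ke^{U_k}+E_k,
\end{equation}
where $E_k:=(1-\chi_k)(e^{\varphi_k-z_k}-1)e^{U_k}$ in $D_k$ and $E_k:=ae^{u_k}$ elsewhere.

Outside $D_k$ we have $|E_k|\le C\lambda$. The Green potential of this part of $E_k$ has gradient $O(\lambda)$ and vanishes on $\dO$. In $D_k$, with $r:=|x-p_k|$,
$$|E_k|\le C\frac r{d_k}\cdot\frac{\lambda d_k^{4m}}{r^{4m}}\one_{\{r\ge d_k^2\}},$$
so \eqref{pot} applies to $E_k\one_{D_k}$ with $A=C\lambda d_k$ and $\eps=d_k^2$. Altogether,
$$|GE_k|\le C\lambda,\qquad|\nabla GE_k|\le C\lambda/d_k,\qquad|GE_k(p_k)|\le C\lambda d_k\log(1/d_k).$$
Estimate \eqref{pot} applies to $\chi_ke^{U_k}$ with $A=C$ and $\eps=\delta_k$. Moreover $G(\chi_ke^{U_k})(p_k)\ge c\log(1/\delta_k)$, by \eqref{regpart} and $\delta_k\le d_k^2$. Define
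$$\tilde b_k:=-\frac{GE_k(p_k)}{G(\chi_ke^{U_k})(p_k)},\qquad\tilde\varphi_k:=G(E_k+\tilde b_k\chi_ke^{U_k}).$$
Then $\tilde\varphi_k(p_k)=0$ and
$$|\tilde b_k|\le C\lambda d_k,\qquad|\tilde\varphi_k|\le C\lambda,\qquad|\nabla\tilde\varphi_k|\le\frac{C\lambda}{d_k}+\frac{C\lambda d_k}{\delta_k}\le\frac{C\lambda^{1/2}}{d_k}.$$
For small $\lambda$, the map $(\varphi_k,b_k)_k\mapsto(\tilde\varphi_k,\tilde b_k)_k$ thus sends $\mathcal C$ into itself. It is continuous in the product topology, because the series defining $a$ converges uniformly on $\mathcal C\times\Ob$. By the Schauder-Tychonoff theorem it has a fixed point. For this point, \eqref{decomp} gives $u_k=G(ae^{u_k})$ and $\int_\Omega ae^{u_k}\le C$ for all $k$, while $u_k(p_k)=W_k(p_k)\to+\infty$.
\end{proof}

\subsection{Blow-up at the Trudinger-Moser-Adams growth}
\begin{proof}[Proof of Theorem \ref{thmEx}, part 2]
It is enough to prove the following claim. \emph{Given $B_\eps(p)\subset\subset\Omega$, there are $a\in C(\Ob)$ and a solution $u$ of \eqref{P} with $h=af_0$ such that $|a-1|\le\eps$ and $u(p)\ge1/\eps$, while $a=1$ and $u<1$ outside $B_\eps(p)$.} Indeed, apply the claim to disjoint balls contained in a compact subset of $\Omega$, with radii $\frac12\geq\eps_k\to0$, and put $a:=1+\sum_k(a_k-1)$. Since $f_0(u_k)$ vanishes outside the $k$-th ball, $af_0(u_k)=a_kf_0(u_k)$ for all $k$.

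Let $p=0$ and $r:=|x|$. All asymptotics below refer to a parameter $M\to+\infty$. Define $\delta$ and $U=U_{0,\delta}$ by $e^{U(0)}=2Me^{M^2}$, so that $2m\log(1/\delta)=M^2+O(\log M)$. Let $0\le\chi\le1$ be a cut-off function, equal to $1$ on $B_{M\delta}(0)$ and supported in $B_{2M\delta}(0)$. Set
$$\Psi:=r^{-2m}\big((\delta/r)^{1/2}+r^{1/2}\big)\one_{\{M\delta\le r\le1/M\}},\qquad\mathcal C:=\{\psi\in L^2(\Omega)\,|\,0\le\psi\le\Psi\}.$$
The function $\Psi_1:=\Psi+(1-\chi)e^U$ vanishes for $r<M\delta$, has integral $O(M^{-1/2})$ and is bounded by $CM^{-1/2}r^{-2m}$. Treating separately the regions $|y|<r/2$, $r/2\le|y|\le2r$ and $|y|>2r$, we find
\begin{equation}\label{err}
\int_{\R^{2m}}\Big|\log\frac{|y|}{|x-y|}\Big|\Psi_1(y)dy\le CM^{-1/2}\log(2+r/\delta).
\end{equation}

For $\psi\in\mathcal C$ let
$$u:=\frac1{2M}G(b\chi e^U+\psi),$$
where $b$ is chosen so that $u(0)=M$. Since $G(\chi e^U)(0)=2M^2+O(\log M)$ and $G\psi(0)=O(M^{3/2})$, we have $b=1+O(M^{-1/2})$. Put $v:=2M(u-M)$, so that $u^2=M^2+v+v^2/(4M^2)$. By \eqref{regpart}, \eqref{bubble} and \eqref{err},
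\begin{equation}\label{inner}
v=U-U(0)+O\big(M^{-1/2}\log(2+r/\delta)\big)\qquad\mbox{for }r\le\delta^{1/2}.
\end{equation}
The function $b\chi e^U+\psi$ is supported in $\overline{B_{1/M}(0)}$, has integral $(4m+o(1))/c_m$ and is bounded by $Cr^{-2m}$. Hence
\begin{equation}\label{outer}
Mu\le(2m+o(1))\log^+(1/r)+C\qquad\mbox{in }\Omega.
\end{equation}
These estimates are uniform in $\psi\in\mathcal C$. We show that $\tilde\psi:=2M(1-\chi)f_0(u)$ belongs to $\mathcal C$ for large $M$.

If $M\delta\le r\le\delta^{1/2}$, put $z:=2m\log(r/\delta)$. Then $2m\log M\le z\le(\frac12+o(1))M^2$, and $v=-(2+o(1))z$ by \eqref{inner}. So $u^2\le M^2-(\frac32-o(1))z$, and
$$\tilde\psi\le Cr^{-2m}(\delta/r)^{m-o(1)}\le\Psi.$$
If $r\ge\delta^{1/2}$, put instead $z:=2m\log^+(1/r)\le(\frac12+o(1))M^2$. We need only consider points where $u\ge1$. There \eqref{outer} gives $z\ge M/2$, so $r\le1/M$, and it also gives $u^2\le(\frac12+o(1))z$. Thus $\tilde\psi\le r^{-m-o(1)}\le\Psi$.

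Since $G:L^2(\Omega)\to C(\Ob)$ is compact, the map $\psi\mapsto\tilde\psi$ is continuous and compact. By Schauder's theorem it has a fixed point. The corresponding $u$ solves \eqref{P} with $h=af_0$ and
$$a:=1-\chi+\chi\frac{be^U}{2Me^{u^2}}.$$
Indeed, on the support of $\chi$, \eqref{inner} gives $u\ge2$ and $2Me^{u^2}=e^{U+o(1)}$. This also shows that $a\to1$ uniformly. Finally $u(0)=M$, and $u<1$ for $r>1/M$, so the claim holds for large $M$.
\end{proof}

\section{Open problems}\label{SecOP}

We have shown that the exponent $\alpha/2$ in Theorem \ref{thmHol} is optimal only for $\alpha=1$. We expect the same for all $\alpha\in(0,2)$. The potential in our second counterexample is merely continuous. For smooth potentials and $m\ge2$, we do not know which nonlinearities of order $2$ admit an a-priori bound.

\section*{Appendix A: Proof of Lemma \ref{kernel}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

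\emph{The upper bound.} Write
\begin{equation}\label{Kreg}
K(x,y)=-c_m\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}+X(x)\cdot\nabla_xR+X(y)\cdot\nabla_yR.
\end{equation}
The first term is bounded by $c_m\operatorname{Lip}X$. If $|x-y|\le\frac12\min\{d(x),d(y)\}$, then $N\simeq1$ and \eqref{regpart} gives $|K|\le CP$. Otherwise $|x-y|\ge\frac13\max\{d(x),d(y)\}$, and we use \eqref{gradG} in each variable.

\emph{The half-space.} Let $n:=2m$, $\Hs:=\{x_n>0\}$ and $y^*:=(y',-y_n)$. Boggio's formula (see \cite[Section 2.6]{GGS}) reads
$$G_\Hs(x,y)=c_m\int_1^{|x-y^*|/|x-y|}(t^2-1)^{m-1}t^{1-2m}dt.$$
The function $G_\Hs+c_m\log|x-y|$ is smooth in $\Hs\times\Hs$. Since $|x-y^*|^2=|x-y|^2+4x_ny_n$, for every constant vector $Z$ we compute
\begin{equation}\label{half}
Z\cdot(\nabla_x+\nabla_y)G_\Hs=2^{2m-1}c_mZ_n\frac{\Pi(x,y)}{|x-y^*|^{2m}},\qquad\Pi(x,y):=(x_ny_n)^{m-1}(x_n+y_n).
\end{equation}
We transfer this sign to $\Omega$ by rescaling, as was done for the sign of $G$ itself in \cite{GR,GRS}.

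\emph{Rescaling.} Suppose that the second assertion of the lemma fails. Then there are pairs of distinct points, with $\rho=\rho_k\to0$, along which $\limsup(-K/P)\le0$. Let $\xi_k\in\dO$ be closest to the first point of the $k$-th pair. Set $T_kz:=\xi_k+\rho_kO_kz$, where $O_k$ is orthogonal and $O_ke_n=-\nu(\xi_k)$. The Green function of $\Omega_k:=T_k^{-1}\Omega$ is $G_k(x,y)=G(T_kx,T_ky)$. On bounded sets $\Omega_k=\{z_n>\phi_k(z')\}$, with $\phi_k\to0$ in $C^{2m,\gamma}_{loc}$.

The fields $X_k:=O_k^{-1}X\circ T_k$ have Lipschitz constant $O(\rho_k)$. Along a subsequence they converge locally uniformly to a constant vector $Z$ with $Z_n<0$. Let $K_k$ and $P_k$ be the kernels associated with $\Omega_k$ and $X_k$, and let $x^k,y^k$ be the rescaled points. The quotient $K/P$ is invariant under this change of variables, so
\begin{equation}\label{contra}
\limsup_k\frac{-K_k(x^k,y^k)}{P_k(x^k,y^k)}\le0.
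\end{equation}
We may assume that $x^k\to\hat x$ and $y^k\to\hat y$ in $\overline\Hs$. Then $|\hat x-\hat y|+\hat x_n+\hat y_n=1$.

\emph{Convergence of the Green functions.} The bound $|G|\preceq L$ is scale invariant. So $G_k$ is uniformly bounded on bounded sets away from the diagonal, and it has at most a logarithmic singularity, uniformly in $k$. We use the local Schauder estimate \cite{ADN}: if $w$ is polyharmonic in $\Omega_k\cap B_{2r}(p)$ with zero Dirichlet data on $\partial\Omega_k\cap B_{2r}(p)$, then
\begin{equation}\label{schauder}
\|w\|_{C^{2m,\gamma}(\overline{\Omega_k}\cap B_r(p))}\le C(r,p)\|w\|_{L^\infty(\Omega_k\cap B_{2r}(p))}
\end{equation}
for large $k$. Apply it first to $G_k(\cdot,y)$. Then apply it to $\nabla_x^iG_k(x,\cdot)$, which solves the same homogeneous problem away from $x$. We obtain uniform bounds for $\nabla^i_x\nabla^j_yG_k$, $i,j\le2m$, on bounded sets away from the diagonal and up to the boundary.

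Let $F_k(z):=(z',z_n+\phi_k(z'))$ and $\tilde G_k(x,y):=G_k(F_kx,F_ky)$. Since $2m\ge m+1$, a subsequence of $\tilde G_k$ converges, together with the derivatives $\nabla_x^i\nabla_y^j$ for $i,j\le m$, locally uniformly in $\overline\Hs\times\overline\Hs$ minus the diagonal. Call the limit $G_\infty$. For $y\in\Hs$, the function $w:=G_\infty(\cdot,y)-G_\Hs(\cdot,y)$ is polyharmonic in $\Hs$, bounded, and has zero Dirichlet data. The rescaled form of \eqref{schauder} in $\Hs$ gives $|\nabla w|\le C\|w\|_\infty/r$ on $\Hs\cap B_r(0)$ for every $r$. Hence $w=0$ and $G_\infty=G_\Hs$.

\emph{Case $\hat x=\hat y$.} Here $\hat x_n=\frac12$. Near $(\hat x,\hat x)$ the function $G_k-G_\Hs$ is polyharmonic in each variable and tends to zero in $L^1$, hence in $C^1$. In the decomposition \eqref{Kreg} of $K_k$ the first term is $O(\rho_k)$. Therefore $K_k(x^k,y^k)$ converges to the right-hand side of \eqref{half} at $(\hat x,\hat x)$, which is negative. Since $P_k(x^k,y^k)\simeq1$, this contradicts \eqref{contra}.

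\emph{Case $\hat x\ne\hat y$.} Near $(\hat x,\hat y)$, both $\tilde G_k$ and $G_\Hs$ have zero Dirichlet data on $\{x_n=0\}$ and on $\{y_n=0\}$. We apply Taylor's formula in $x_n$ if $\hat x_n=0$, and in $y_n$ if $\hat y_n=0$. By the convergence of the mixed derivatives, uniformly near $(\hat x,\hat y)$,
$$|\nabla_xG_\Hs|\le Cx_n^{m-1}y_n^m,\qquad|\nabla_x(\tilde G_k-G_\Hs)|\le o(1)\,x_n^{m-1}y_n^m,$$
and symmetrically for $\nabla_y$. The fields $(DF_k)^{-1}X_k\circ F_k$ converge locally uniformly to $Z$. Hence, by \eqref{half},
$$K_k(F_kx,F_ky)=Z\cdot(\nabla_x+\nabla_y)G_\Hs(x,y)+o(1)\Pi(x,y)\le-c\,\Pi(x,y)$$
near $(\hat x,\hat y)$ for large $k$. Since $\operatorname{dist}(F_kz,\partial\Omega_k)\simeq z_n$, we also have $P_k(F_kx,F_ky)\simeq\Pi(x,y)$ there. This again contradicts \eqref{contra}. \qed

\end{document}
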